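\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Marked stabilizer rigidity for time changes of totally Anosov actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{abstract}
We study how far the stabilizers of compact orbits determine a H\"older time change of an Anosov $\R^k$-action. For every $C^2$, cone transitive, totally Anosov action, the number of conjugacy classes of time changes with given stabilizers is at most the number of Weyl chambers, and at most $3^k$. If the Lyapunov hyperplanes meet only at the origin, the action itself is determined up to automorphism among all its time changes. A local rigidity theorem holds for all cone transitive Anosov actions.

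The bound by the number of chambers is attained for every product of transitive Anosov flows. In particular, the uniqueness theorem stated for such products by Maldonado and Son needs a correction.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha_0\colon\R^k\curvearrowright M$ be a locally free $C^1$ action on a closed connected manifold, with orbit foliation $\mathcal O$. An element $a\in\R^k$ is \emph{Anosov} if there is an invariant splitting $TM=E^s_a\oplus T\mathcal O\oplus E^u_a$ into nonzero bundles such that $\alpha_0(ta)$ contracts $E^s_a$ and expands $E^u_a$ exponentially as $t\to+\infty$. The action is \emph{Anosov} when such an element exists and \emph{totally Anosov} when such elements are dense. In the second case they form the complement of finitely many \emph{Lyapunov hyperplanes}, and the components of this complement are the \emph{Weyl chambers}. The action is \emph{cone transitive} if some point has a dense orbit under an open cone whose closure, apart from $0$, consists of Anosov elements.

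The standard algebraic actions of higher rank have only constant time changes up to conjugacy, by the cocycle rigidity of Katok and Spatzier \cite{KS}. Products of Anosov flows have many, and Vinhage \cite{V} used them to disprove the Katok--Spatzier conjecture. Maldonado and Son \cite{MS} then studied whether a time change of such a product is determined by the stabilizers of its compact orbits, in analogy with marked length spectrum rigidity. Their method splits a cocycle into cocycles over the factors. Here we treat actions with no product structure. Totally Anosov actions have been classified in the Cartan case \cite{SV} but not in general, and our proofs use no classification.

\subsection{Main results}

Write $t\cdot x=\alpha_0(t)x$. A \emph{cocycle} is a continuous map $(t,x)\mapsto\varphi_x(t)\in\R^k$ with $\varphi_x(s+t)=\varphi_x(s)+\varphi_{s\cdot x}(t)$. If every $\varphi_x$ is a homeomorphism, then
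\[
\alpha_\varphi(\varphi_x(t))x=t\cdot x
\]
defines an action $\alpha_\varphi$, called a \emph{time change} of $\alpha_0$. It is H\"older, or $C^r$, if both maps $(t,x)\mapsto\varphi_x^{\pm1}(t)$ are locally H\"older, or $C^r$. A time change of a totally Anosov action need not be totally Anosov \cite{V}. Two actions $\alpha,\beta$ are \emph{conjugate up to automorphism} if $\pi\alpha(b)=\beta(Ab)\pi$ for all $b$, with $\pi$ a homeomorphism and $A\in GL(k,\R)$. They are \emph{conjugate} if one can take $A=I$.

A point $p$ is \emph{periodic} if its orbit is compact, and its \emph{periods} are the elements of its $\alpha_0$-stabilizer. As in \cite{MS}, the \emph{marked stabilizer spectrum} $l_\alpha$ of a time change $\alpha$ assigns to each periodic $p$ the lattice $\operatorname{Stab}_\alpha(p)$. We call $\alpha$ and $\beta$ \emph{isospectral} if $l_\alpha=l_\beta$. For an $\alpha_0$-invariant probability measure $\mu$, the map
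\[
\cP^\varphi_\mu(t)=\int\varphi_x(t)\,d\mu(x)
\]
is linear. We write $\cP^\varphi_p$ when $\mu$ is carried by the orbit of a periodic point $p$.

In rank one, the periods determine a time change once the direction of time is chosen. Our main theorem says that in higher rank the corresponding choice is that of a Weyl chamber. In its statement, $m$ is the measure of maximal entropy, which we show to be common to all chambers (Proposition \ref{prop:entropy}).

\begin{mainthm}\label{thm:main}
Let $\alpha_0$ be a $C^2$, cone transitive, totally Anosov $\R^k$-action with $n(\alpha_0)$ Weyl chambers.
\begin{enumerate}
\item If $\alpha_\varphi$ and $\alpha_\psi$ are isospectral H\"older time changes, then $(\cP^\varphi_m)^{-1}\cP^\psi_m$ permutes the Weyl chambers. If it maps some chamber to itself, then $\alpha_\varphi$ and $\alpha_\psi$ are conjugate.
\item The H\"older time changes with a given marked stabilizer spectrum fall into at most $\min\{n(\alpha_0),3^k\}$ conjugacy classes, and into at most $n(\alpha_0)/2$ classes up to automorphism.
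\end{enumerate}
\end{mainthm}

When one of the two actions is $\alpha_0$ itself, a single class remains.

\begin{mainthm}\label{thm:rigid}
Let $\alpha_0$ be as in Theorem \ref{thm:main}, and assume that its Lyapunov hyperplanes meet only at $0$. If a H\"older time change $\alpha$ satisfies $l_\alpha=A\cdot l_{\alpha_0}$ for some $A\in GL(k,\R)$, then $\alpha$ is conjugate to $\alpha_0$ up to automorphism.
\end{mainthm}

For a local statement one Anosov element is enough, and the closeness is needed at only one orbit.

\begin{mainthm}\label{thm:local}
Let $\alpha_0$ be a $C^1$ cone transitive Anosov action. There is $\eps>0$ such that two isospectral H\"older time changes $\alpha_\varphi,\alpha_\psi$ are conjugate as soon as one periodic point $p$ satisfies
\[
\|\cP^\psi_p-\cP^\varphi_p\|\cdot\sup_{q\ \mathrm{periodic}}\|(\cP^\varphi_q)^{-1}\|<\eps .
\]
\end{mainthm}

The supremum here is always finite. In all three theorems the conjugacies preserve every orbit and are bi-H\"older. They are $C^r$ diffeomorphisms if $\alpha_0$ and the time changes are $C^r$, where $r=1$, $r=\infty$, or $r>1$ is not an integer.

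\subsection{Applications to products of Anosov flows}

A product of $k$ transitive Anosov flows is cone transitive and totally Anosov, and it has $2^k$ Weyl chambers. For these actions Theorem \ref{thm:main} is sharp.

\begin{mainthm}\label{thm:sharp}
Let $\alpha_0=f_1\times\dots\times f_k$ be a product of $C^s$ transitive Anosov flows, $1\le s\le\infty$. There are isospectral $C^s$ time changes $\alpha^\sigma$, $\sigma\in\{\pm1\}^k$, no two of which are topologically conjugate. Moreover, $\alpha^\sigma$ and $\alpha^\tau$ are topologically conjugate up to automorphism only if $\tau=\pm\sigma$. After composing each with an automorphism of $\R^k$, they can be taken arbitrarily $C^1$ close to $\alpha_0$.
\end{mainthm}

Theorem 1 of \cite{MS} states that two time changes of a product whose spectra differ by a linear map are conjugate up to automorphism. By Theorem \ref{thm:sharp}, this statement and Corollary 3(1) of \cite{MS} fail for every $k\ge2$. The signs $\sigma$ appear in \cite[Lemma 4.1]{MS}. They are removed there by a linear change of coordinates chosen at one periodic orbit, but that change need not preserve the stabilizers of the other orbits. The step is unnecessary if $\cP^\varphi_p=\cP^\psi_p$ at some orbit, and Theorem \ref{thm:local} extends that case to all cone transitive Anosov actions. Our examples do not affect \cite[Theorem 2]{MS}.

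Two questions are left open. We do not know whether $3^k$ can be replaced by $2^k$ in Theorem \ref{thm:main}. We also do not know whether finiteness holds for Anosov actions that are not time changes of totally Anosov ones.

\subsection{Structure of paper}

Section \ref{sec:cocycles} collects facts about cocycles. In Section \ref{sec:gap} we show that a cocycle whose periodic values lie in the stabilizers cannot be small unless it is trivial, which gives Theorem \ref{thm:local}. A rank one relative of this fact is the theorem of Boyle and Krieger \cite{BK} on automorphisms of a shift that preserve its periodic orbits.

In Section \ref{sec:entropy} we prove that all Weyl chambers share one measure of maximal entropy, and we compute the topological entropy. Within a single chamber, and for minimal strong foliations, a common measure and the linearity of entropy are due to Humbert \cite{H}, building on \cite{CRH}. Our formula is a topological counterpart of the product formula for metric entropy of Brown, Rodriguez Hertz and Wang \cite{BRW}. The use of Bowen balls over convex sets of times goes back to Milnor \cite{Mil}.

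Theorems \ref{thm:main} and \ref{thm:rigid} are proved in Sections \ref{sec:main} and \ref{sec:rigid} by counting compact orbits. Section \ref{sec:products} contains the proof of Theorem \ref{thm:sharp}.

\section{Cocycles}\label{sec:cocycles}

In this section and the next, $\alpha_0$ is a $C^1$ cone transitive Anosov action. We use cone transitivity only through the density of periodic points, see \cite[Lemma 4.17]{SV} and \cite[Lemma 2.1]{MS}. All cocycles are H\"older. The letter $\theta$ denotes a H\"older exponent, and $C$ denotes constants that may change from line to line.

Cutting $[0,t]$ into equal pieces of length at most $1$, with initial points $s_j$, gives
\begin{equation}\label{eq:holder}
|\eta_x(t)|\le C(1+|t|),\qquad |\eta_x(t)-\eta_y(t)|\le C\sum_j d(s_j\cdot x,s_j\cdot y)^\theta
\end{equation}
for any cocycle $\eta$. If $t$ fixes $x$, then $\eta_x(t)$ is constant along the orbit of $x$. Hence $\cP^\eta_p$ agrees with $\eta_p$ on the periods of $p$, and $l_{\alpha_\varphi}(p)=\cP^\varphi_p\,l_{\alpha_0}(p)$. The maps $\cP^\eta_p$ are bounded uniformly in $p$. For a time change the same holds for $(\cP^\varphi_p)^{-1}$, because $\varphi^{-1}$ is a cocycle over $\alpha_\varphi$.

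\subsection{Closing and transitivity}

Every Anosov element lies in the interior of a closed convex cone $\cK$ such that, for some $\lambda>0$ and all $t\in\cK$,
\[
\|D\alpha_0(t)|_{E^s}\|\le Ce^{-\lambda|t|},\qquad \|D\alpha_0(-t)|_{E^u}\|\le Ce^{-\lambda|t|}.
\]
Let $W^s,W^u$ be the corresponding strong foliations and $W^{cs},W^{cu}$ the weak ones. We need the closing lemma of \cite{KS,SV} in the following form.

\begin{lemma}\label{lem:closing}
There is $\delta_0>0$ with the following property. If $t\in\cK$ is long enough and $\delta=d(x,t\cdot x)\le\delta_0$, then there is a periodic point $z$ with a period $t'$ such that $|t'-t|\le C\delta$ and
\[
d(s\cdot x,s\cdot z)\le C\delta\,(e^{-\lambda|s|}+e^{-\lambda|t-s|})\quad\text{whenever } s,\ t-s\in\cK .
\]
Consequently $|\eta_z(t')-\eta_x(t)|\le C_\eta\delta^\theta$ for every cocycle $\eta$.
\end{lemma}

\begin{proof}
The map $y\mapsto(-t)\cdot\big(W^u_\loc(t\cdot x)\cap W^{cs}_\loc(y)\big)$ sends a closed disc of size $\delta$ about $x$ in $W^u(x)$ into itself. Let $y$ be a fixed point. Then $t\cdot y\in W^u_{C\delta}(t\cdot x)$, and $t'\cdot y\in W^s_{C\delta}(y)$ for some $t'$ with $|t'-t|\le C\delta$. So $\alpha_0(t')$ is a contraction of $W^s(y)$, with a fixed point $z\in W^s_{C\delta}(y)$. Comparing both $x$ and $z$ with $y$ gives the distance estimate, and \eqref{eq:holder} gives the last one. The fixed set of $\alpha_0(t')$ is compact and invariant. By hyperbolicity it is locally a single plaque of $\mathcal O$, so $z$ is periodic.
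\end{proof}

\begin{lemma}\label{lem:transitive}
\begin{enumerate}
\item Every leaf of $W^{cs}$ or $W^{cu}$ is dense. In particular $W^{cu}(p)\cap W^{cs}(q)$ is dense for all $p,q$.
\item For each $\eps>0$, the points with $\eps$-dense orbit form a dense open set.
\item For $g$ in a residual subset of $\R^k$, the map $\alpha_0(g)$ has a dense forward orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the closure of a leaf of $W^{cu}$. If a periodic point $q$ is close to $Y$, then $W^s_\loc(q)$ meets $Y$. Iterating a period of $q$ that lies in $\cK$ gives $q\in Y$. Periodic points are dense, so $Y$ is open and equals $M$. The case of $W^{cs}$ is symmetric, and local product structure completes (1).

Given open sets $U,V$, choose periodic points $p\in U$ and $q\in V$. The orbit of a point of $W^{cu}(p)\cap W^{cs}(q)$ meets both sets, so (2) follows from Baire's theorem. By (2), some compact orbit meets both $U$ and $V$. A dense set of $g$ acts minimally on this torus. Hence the open set of $g$ such that $\alpha_0(ng)U$ meets $V$ for some $n\ge1$ is dense, and Baire's theorem gives (3).
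\end{proof}

We call an Anosov element \emph{generic} if it has a dense forward orbit.

\subsection{A Livshitz theorem modulo the kernel}

The kernel $\Gamma$ of a time change $\alpha_\varphi$ is the discrete group $\bigcap_p l_{\alpha_\varphi}(p)$. Isospectral time changes therefore have the same kernel. The next lemma adapts \cite[Theorem 2.3]{MS}, which follows \cite{KS}, to cocycles with values in $\R^k/\Gamma$.

\begin{lemma}\label{lem:livshitz}
Let $\alpha_\varphi,\alpha_\psi$ be isospectral with kernel $\Gamma$, and put $\eta=\varphi-\psi$. If $\eta_p(t)\in\Gamma$ for every periodic $p$ and every period $t$ of $p$, then $\alpha_\varphi$ and $\alpha_\psi$ are conjugate, with the regularity stated after Theorem \ref{thm:local}.
\end{lemma}

\begin{proof}
Choose a long generic $g\in\cK$ that acts minimally on the orbit of some periodic point $p$. Let $x_0$ have a dense forward $g$-orbit, and set $H(ng\cdot x_0)=\eta_{x_0}(ng)\bmod\Gamma$. By Lemma \ref{lem:closing}, $H$ extends to a H\"older map $M\to\R^k/\Gamma$.

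The cocycle $\eta_x(t)-H(t\cdot x)+H(x)$ vanishes at $t=g$. It is therefore $\alpha_0(g)$-invariant in $x$, hence independent of $x$. So it is a continuous homomorphism $\R^k\to\R^k/\Gamma$ vanishing on the dense subgroup $\Z g+l_{\alpha_0}(p)$, and it is zero.

Put $\pi(x)=\alpha_\psi(H(x))x$ and $\pi'(x)=\alpha_\varphi(-H(x))x$. Then
\[
\pi(t\cdot x)=\alpha_\psi\big(H(x)+\eta_x(t)+\psi_x(t)\big)x=\alpha_\psi(\varphi_x(t))\pi(x).
\]
Thus $\pi\alpha_\varphi(b)=\alpha_\psi(b)\pi$, and it follows that $\pi\pi'(x)=\alpha_\psi(-H(x))\pi(x)=x$. Symmetrically, $\pi'\pi$ is the identity.

Along a stable leaf, $H(y)-H(x)=\sum_{n\ge0}(\eta_{ng\cdot x}(g)-\eta_{ng\cdot y}(g))$, and a similar formula holds along unstable leaves. For $C^r$ data these series converge in $C^r$ along leaves, and $H$ is $C^r$ along orbits. As in \cite[Theorem 2.3]{MS}, it follows that $H$ is $C^r$, directly if $r=1$ and by Journ\'e's lemma \cite{J} for the other stated values of $r$. Hence $\pi$ and $\pi'$ are $C^r$.
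\end{proof}

\subsection{Directions of zero growth}

By subadditivity,
\[
\rho(t)=\lim_{T\to\infty}\frac1T\log\max_{x,\pm}\|D_x\alpha_0(\pm Tt)\|
\]
is a seminorm on $\R^k$. Let $Z$ be its kernel.

\begin{lemma}\label{lem:Z}
For every cocycle $\eta$, the restriction $\cP^\eta_p|_Z$ does not depend on $p$.
\end{lemma}

\begin{proof}
Take $y\in W^{cu}(p)\cap W^{cs}(q)$, a nonzero $g\in\cK$, and $t\in Z$. The cocycle identity gives
\[
\eta_{Tg\cdot y}(Tt)-\eta_{-Tg\cdot y}(Tt)=\eta_{(Tt-Tg)\cdot y}(2Tg)-\eta_{-Tg\cdot y}(2Tg).
\]
The right side has size at most $CT$, with $C$ independent of $t$. The points $\pm Tg\cdot y$ are exponentially close to the orbits of $q$ and $p$. They remain so along $[0,Tt]$, because $\rho(t)=0$. Dividing by $T$ and letting $T\to\infty$ gives $|\cP^\eta_qt-\cP^\eta_pt|\le C$. A bounded linear map on $Z$ is zero.
\end{proof}

For a time change $\alpha_\varphi$, define the seminorm
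\[
\|b\|_\varphi=\sup_{q\ \mathrm{periodic}}\rho\big((\cP^\varphi_q)^{-1}b\big).
\]
By Lemma \ref{lem:Z}, its kernel is $\cP^\varphi_pZ$ for any periodic $p$. We also note that
\begin{equation}\label{eq:Gamma}
\Gamma\subset\cP^\varphi_pZ .
\end{equation}
Indeed, for $\gamma\in\Gamma$ the vector $\varphi_x^{-1}(\gamma)$ fixes $x$. It is constant along orbits, and so constant on $M$. It therefore acts trivially and lies in $Z$.

\section{Integral cocycles}\label{sec:gap}

Fix a time change $\alpha_\varphi$ with kernel $\Gamma$. Call a cocycle $\eta$ \emph{integral} if $\eta_p(t)\in l_{\alpha_\varphi}(p)$ for every periodic $p$ and every period $t$ of $p$. Call it \emph{trivial} if all these values lie in $\Gamma$. Integral cocycles form a group, which contains every $\psi$ with $\alpha_\psi$ isospectral to $\alpha_\varphi$.

\begin{proposition}\label{prop:gap}
For every Anosov element $a$ there is $\eps(a)>0$, independent of $\varphi$, with the following property. If $\eta$ is integral and $\|\cP^\eta_pa\|_\varphi<\eps(a)$ for one periodic point $p$, then $\eta$ is trivial.
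\end{proposition}

\begin{proof}
Choose $\cK$ with $a$ in its interior, and put $\eps(a)=\lambda|a|/2$. Call a periodic point $p$ \emph{slow} if it has a period $t\in\operatorname{int}\cK$ with
\[
\|\eta_p(t)\|_\varphi<\lambda|t|/2 .
\]
The directions of a lattice are dense, so the hypothesis provides a slow point.

\emph{Step 1: slow points are dense.} Let $p$ be slow with period $t$, and let $y\in W^{cs}(p)\cap W^{cu}(p)$. Then $y\in W^s(p_+)\cap W^u(p_-)$ with $p_\pm$ in the orbit of $p$, say $p_-=u\cdot p_+$. Both $(-nt)\cdot y$ and $(nt+u)\cdot y$ tend to $p_-$. Apply Lemma \ref{lem:closing} to the point $(-nt)\cdot y$ and the time $2nt+u$. We obtain periodic points $z_n$ with periods $t_n=2nt+O(1)$ such that $nt\cdot z_n\to y$. By \eqref{eq:holder}, $\eta_{z_n}(t_n)=2n\eta_p(t)+O(1)$. So $nt\cdot z_n$ is slow for large $n$. The points $y$ are dense by Lemma \ref{lem:transitive}.

\emph{Step 2: if $p$ is slow, $u\in\R^k$ and $\delta=d(u\cdot p,p)\le\delta_0$, then}
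\begin{equation}\label{eq:near}
\operatorname{dist}\big(\eta_p(u),\,l_{\alpha_\varphi}(p)\big)\le C_\eta\delta^\theta .
\end{equation}
Let $t$ be a period showing that $p$ is slow. Apply Lemma \ref{lem:closing} to the point $p$ and the time $2nt+u$, and translate the resulting periodic point by $nt$. This gives a periodic point $y_n$ with $d(y_n,p)=O(e^{-\lambda n|t|})$. Since $\eta$ is integral, $\alpha_\varphi(b_n)y_n=y_n$ for some $b_n$ with
\[
|b_n-2n\eta_p(t)-\eta_p(u)|\le C_\eta\delta^\theta .
\]
Integrality also gives a period $c$ of $p$ with $\varphi_p(c)=\eta_p(t)$, and slowness gives $2\rho(c)<\lambda|t|$. Hence $y_n$ and $p$ stay exponentially close along the whole segment $[0,2nc]$. It follows that $y_n'=2nc\cdot y_n$ tends to $p$ and that $\varphi_{y_n}(2nc)=2n\eta_p(t)+o(1)$. Now
\[
\alpha_\varphi\big(b_n-\varphi_{y_n}(2nc)\big)y_n'=y_n .
\]
Any limit point of the bounded sequence $b_n-\varphi_{y_n}(2nc)$ therefore lies in $l_{\alpha_\varphi}(p)$. This proves \eqref{eq:near}.

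\emph{Step 3.} Let $q$ be any periodic point and $u$ any period of $q$. By Step 1 and Lemma \ref{lem:transitive}(2), there are slow points $p_j\to q$ whose orbits are $1/j$-dense. By \eqref{eq:near}, there are $b_j\in l_{\alpha_\varphi}(p_j)$ with $b_j\to\eta_q(u)$. The map $\alpha_\varphi(b_j)$ fixes a $1/j$-dense set, so $\alpha_\varphi(\eta_q(u))$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We have $\|b\|_\varphi\le C|b|\sup_q\|(\cP^\varphi_q)^{-1}\|$, with $C$ depending only on $\alpha_0$. Fix an Anosov element $a$, apply Proposition \ref{prop:gap} to $\varphi-\psi$, and conclude by Lemma \ref{lem:livshitz}.
\end{proof}

\section{Entropy of totally Anosov actions}\label{sec:entropy}

From here through Section \ref{sec:rigid}, $\alpha_0$ is $C^2$, cone transitive and totally Anosov. We recall the coarse Lyapunov structure from \cite[Section 4]{SV}. There are a finite set $\Delta$ of linear functionals of norm one and a continuous invariant splitting $TM=T\mathcal O\oplus\bigoplus_{\chi\in\Delta}E^\chi$. An element $a$ is Anosov exactly when no $\chi(a)$ vanishes, and then $E^u_a=\bigoplus_{\chi(a)>0}E^\chi$. Each $E^\chi$ is tangent to an invariant foliation $W^\chi$, and the same is true of any intersection of stable bundles.

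For each $\kappa>0$ there are $C,\lambda>0$ such that
\begin{equation}\label{eq:contract}
\|D\alpha_0(t)|_{E^\chi}\|\le Ce^{-\lambda|t|}\quad\text{whenever }\chi(t)\le-\kappa|t|,
\end{equation}
since such $t$ lie in a cone spanned by finitely many Anosov elements contracting $E^\chi$. Let $v_\chi$ be the unit vector with $\chi(v_\chi)=1$. Applying \eqref{eq:contract} to $t-\kappa|t|v_\chi$ shows that $\|D\alpha_0(t)|_{E^\chi}\|\le e^{o(|t|)}$ when $\chi(t)\le0$. In particular $Z=\bigcap_\chi\ker\chi$.

Write $h_\mu(a)$ and $h_{\rm top}(a)$ for the entropies of $\alpha_0(a)$, and put $r^+=\max\{r,0\}$.

\begin{proposition}\label{prop:entropy}
There are constants $c_\chi>0$ and an $\alpha_0$-invariant probability measure $m$ such that, for every Anosov element $a$,
\[
h_m(a)=h_{\rm top}(a)=h(a),\quad\text{where}\quad h(a):=\sum_{\chi\in\Delta}c_\chi\,\chi(a)^+=\frac12\sum_{\chi\in\Delta}c_\chi|\chi(a)| .
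\]
\end{proposition}

We use the following case of a theorem of Climenhaga, Pesin and Zelerowicz.

\begin{theorem}[{\cite[Section 4]{CPZ}}]\label{thm:CPZ}
Let $F$ be a transitive $C^2$ diffeomorphism of $M$ with an invariant splitting $E^{cs}\oplus E^u$, where $E^u$ is uniformly expanded and $\sup_{n\ge0}\|DF^n|_{E^{cs}}\|<\infty$. Let $f$ be a continuous function whose Birkhoff sums $S_nf$ have uniformly bounded oscillation on local center-stable leaves and on unstable Bowen balls of order $n$. Then $f$ has a unique equilibrium measure $\mu$. It is ergodic, and for small $\eps$ the Bowen balls satisfy $\mu(B_n(x,\eps))\asymp e^{S_nf(x)-nP(f)}$ uniformly in $x$ and $n$, where $P(f)$ is the pressure.
\end{theorem}

This applies to $F=\alpha_0(g)$ with $g$ generic and to $f(x)=\xi(\eta_x(g))$, where $\eta$ is a cocycle and $\xi$ is a linear functional. The oscillation bounds follow from \eqref{eq:holder} along strong leaves and from the cocycle identity along orbits.

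\subsection{Paths along coarse Lyapunov leaves}

We say that a statement about points holds \emph{at time $t$} if it holds for their images under $\alpha_0(t)$. For compact $K\subset\R^k$, put
\[
d_K(x,y)=\max_{t\in K}d(t\cdot x,t\cdot y),\qquad \ell_\chi(K)=\max_K\chi,\qquad \ell(K)=(\ell_\chi(K))_{\chi\in\Delta},
\]
and let $B_K(x,\eps)$ be the $d_K$-ball. Inequalities between vectors in $\R^\Delta$ are meant in every coordinate. Below, $T$ is a large parameter, and ``exponentially'' refers to $T$.

Fix $\chi\in\Delta$ and an Anosov element $a$ with $\chi(a)>0$. Nearby points $x,y$ are joined by a leg in $W^u_a$, then a leg in $W^s_a$, then a leg in an orbit. A leg in a common stable foliation $W$ can be split further, using the local product structure of $W\cap W^u_b$ and $W\cap W^s_b$ for another Anosov element $b$. A fixed sequence of such splittings yields the \emph{$\chi$-path} from $x$ to $y$. It begins with a leg in $W^\chi$, has one leg in each other $W^{\chi'}$, and ends with an orbit leg. Every leg has length at most $Cd(x,y)$.

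Fix a small $\eps_0>0$. The vertices of the path are locally unique intersections of leaves of invariant foliations. Hence, if $K$ is connected and $d_{TK}(x,y)\le\eps_0$, the action carries the $\chi$-path at one time of $TK$ to the $\chi$-path at any other. We transport this path to all times by the action. Then \eqref{eq:contract} gives the following lemma.

\begin{lemma}\label{lem:legs}
Let $K$ be compact and connected, let $K'$ be compact, and suppose $d_{TK}(x,y)\le\eps_0$. If $\ell_{\chi'}(K')<\ell_{\chi'}(K)$, then the $W^{\chi'}$-leg has length at most $Ce^{-\lambda T}d_{TK}(x,y)$ at all times of $TK'$, for some $\lambda>0$. The orbit leg has length at most $Cd_{TK}(x,y)$ at all times. In particular, if $\ell(K')<\ell(K)$, then $d_{TK'}(x,y)\le Cd_{TK}(x,y)$.
\end{lemma}

\subsection{Growth of coarse Lyapunov leaves}

Let $N_\chi(x;t)$ be the largest cardinality of a subset of the unit ball $W^\chi_1(x)$ that is $1$-separated in the leaf metric at time $t$. The point of the next lemma is that the growth rate does not depend on $x$.

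\begin{lemma}\label{lem:growth}
There is $c_\chi>0$ such that $\log N_\chi(x;t)=c_\chi\,\chi(t)^++o(|t|)$ as $|t|\to\infty$, uniformly in $x$.
\end{lemma}

\begin{proof}
Write $N=N_\chi$ and $v=v_\chi$. If $\alpha_0(t-t')$ is $L$-Lipschitz on the leaves of $W^\chi$, with $L\ge1$, then
\begin{equation}\label{eq:compare}
N(x;t)\le CL^{\dim M}N(x;t').
\end{equation}
So it suffices to treat $t=Tv$ with $T\to+\infty$. The function $\overline N(T)=\max_xN(x;Tv)$ is submultiplicative, so $c_\chi=\lim\frac1T\log\overline N(T)$ exists. It is positive because $\alpha_0(Tv)$ expands $W^\chi$ exponentially. It remains to prove a uniform lower bound.

Choose $w\in\ker\chi$ with $|\chi'(w)|>3$ for all $\chi'\ne\pm\chi$. The elements $a_\pm=v\pm w$ are Anosov. Fix $\delta\in(0,1)$ and $R>0$, and suppose that $y$ lies within leaf distance $R$ of $u\cdot x$ in $W^s_{a_+}$ or in $W^s_{a_-}$, where $|u|\le R$. We claim that for large $T$,
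\begin{equation}\label{eq:transfer}
N(\delta Tv\cdot y;Tv)\ge e^{-C\delta T}N(3\delta Tv\cdot x;Tv),
\end{equation}
with $C$ independent of $\delta$ and $R$.

By symmetry, consider $a_+$. Let $S\subset W^\chi(x)$ realize the count on the right. Thus $S$ is within distance $1$ of $x$ at time $3\delta Tv$ and is $1$-separated at time $(1+3\delta)Tv$. Translating $x$ and $S$ by $u$ changes these distances by bounded factors, so we may take $u=0$. Consider the segments
\[
K=2\delta a_++[0,2]w,\qquad K'=2\delta a_++w+[\delta/2,\,1+2\delta]v .
\]
The segment $K$ lies in the chamber of $a_+$, and $\chi=2\delta$ on it. So $x$, $y$ and all points of $S$ are exponentially close on $TK$. For $x'\in S$, let $y'\in W^\chi(y)$ be the end of the first leg of the $\chi$-path from $y$ to $x'$, formed at the times of $TK$. By \eqref{eq:contract}, $y'$ is within distance $1$ of $y$ at time $\delta Tv$.

We have $\ell_{\chi'}(K')<\ell_{\chi'}(K)$ for every $\chi'\ne\chi$, including $\chi'=-\chi$. By Lemma \ref{lem:legs}, $x'$ and $y'$ are exponentially close on $TK'$. Along $K'$, the functional $\chi$ runs from $5\delta/2$ to $1+4\delta$. So the leaf distance between two points of $S$ passes from exponentially small to exponentially large, and it equals $\eps_0$ at some time of $TK'$. At that time the two corresponding points $y'$ are at least $\eps_0/3$ apart. By \eqref{eq:contract} they are $1$-separated at time $(1+5\delta)Tv$. Hence $N(\delta Tv\cdot y;(1+4\delta)Tv)\ge|S|$, and \eqref{eq:compare} gives \eqref{eq:transfer}.

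Now let $y$ be arbitrary, and choose $x$ with $N(9\delta Tv\cdot x;Tv)=\overline N(T)$. By Lemma \ref{lem:transitive}(1) and compactness, a ball of uniformly bounded radius in $W^{cs}_{a_+}(x)$ meets a small ball of $W^u_{a_+}(y)$ at a point $z$. Since $E^u_{a_+}=E^\chi\oplus(E^u_{a_+}\cap E^s_{a_-})$, there is $z'\in W^\chi_{1/2}(y)$ in the local $W^s_{a_-}$-leaf of $z$. Two applications of \eqref{eq:transfer} give
\[
N(\delta Tv\cdot z';Tv)\ge e^{-C\delta T}\,\overline N(T).
\]
At time $0$, the points counted on the left lie in $W^\chi_{1/2}(z')\subset W^\chi_1(y)$. Thus $N(y;(1+\delta)Tv)\ge e^{-C\delta T}\overline N(T)$. Let $\delta\to0$.
\end{proof}

\subsection{Bowen balls over convex sets}

Fix a large $R$. For $\ell\in\R^\Delta$ put
\[
K(\ell)=\{t:\ |t|\le R,\ \chi(t)\le\ell_\chi\text{ for all }\chi\}.
\]
Let $\mathcal A$ be the set of $\ell$ such that, for every $\chi$, some $t$ with $|t|<R$ satisfies $\chi(t)=\ell_\chi$ and $\chi'(t)<\ell_{\chi'}$ for all $\chi'\ne\chi$. This set is open and convex, and $\ell(K(\ell))=\ell$ on it. Let $\one=(1,\dots,1)$. If $K$ is compact, $\delta>0$ and $R$ is large enough, then $\ell(K)+\delta\one\in\mathcal A$. To see this, add $\delta v_\chi$ to a point of $K$ maximizing $\chi$. Write $c\cdot\ell=\sum c_\chi\ell_\chi$.

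\begin{lemma}\label{lem:boxes}
Let $\ell\le\ell'$ belong to $\mathcal A$, and let $\eps>0$. Uniformly in $x$, the ball $B_{TK(\ell)}(x,\eps_0)$
\begin{enumerate}
\item contains $e^{Tc\cdot(\ell'-\ell)-o(T)}$ points that are $\eps_0/4$-separated for $d_{TK(\ell')}$;
\item is covered by $e^{Tc\cdot(\ell'-\ell)+o(T)}$ balls $B_{TK(\ell')}(\,\cdot\,,\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose first that $\ell$ and $\ell'$ differ only in the coordinate $\chi$, and let $\delta>0$ be small. Take a largest subset of $W^\chi(x)$ that is within distance $1$ of $x$ at time $T(\ell_\chi+\delta)v_\chi$ and is $1$-separated at time $T(\ell'_\chi-\delta)v_\chi$. Lemma \ref{lem:growth} gives its cardinality. By \eqref{eq:contract}, its points are exponentially close to $x$ on $TK(\ell)$. The leaf distance between any two of them is large somewhere on the connected set $TK(\ell')$, so it equals $\eps_0$ somewhere on that set. Hence they are $\eps_0/2$-separated for $d_{TK(\ell')}$.

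In general, join $\ell$ to $\ell'$ inside $\mathcal A$ by finitely many steps, each increasing one coordinate. At each step, apply the construction to every point obtained so far. Later steps change the separations already achieved by exponentially small amounts. Let $\delta\to0$.

(2) Consider first $\ell,\tilde\ell\in\mathcal A$ with $\tilde\ell_{\chi'}<\ell_{\chi'}$ for all $\chi'\ne\chi$. Choose $s\in K(\ell)$ with $\chi(s)=\ell_\chi$. Among the points of $W^\chi(x)$ within distance $1$ of $x$ at time $Ts$, let $S$ be a maximal set that is $1$-separated at time $T(\tilde\ell_\chi+\delta)v_\chi$. By Lemma \ref{lem:growth},
\[
\log|S|\le Tc_\chi(\tilde\ell_\chi+\delta-\ell_\chi)^++o(T).
\]
Let $y\in B_{TK(\ell)}(x,\eps_0)$. On $TK(\tilde\ell)$, the end of the first leg of the $\chi$-path from $x$ to $y$ is exponentially close to a point of $S$. By Lemma \ref{lem:legs}, all further legs except the orbit leg are exponentially short there. So the balls $B_{TK(\tilde\ell)}(u\cdot x',\eps)$ cover $B_{TK(\ell)}(x,\eps_0)$, where $x'\in S$ and $u$ ranges over a fixed finite set. Here $\delta>0$ is arbitrary.

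In general, take a small $\kappa>0$ and a sequence $\ell=\ell^0\le\dots\le\ell^J=\ell'+\kappa\one$ close to the segment $[\ell,\ell']$, with each step increasing one coordinate. The vectors $\ell^j-(j\kappa/J)\one$ lie in $\mathcal A$ and join $\ell$ to $\ell'$ by steps of the kind just treated. Multiply the estimates and let $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Let $h(a)=\sum c_\chi\chi(a)^+=c\cdot\ell([0,a])$. Fix an Anosov element $a$ and $\delta>0$, and put
\[
\ell^a=\ell([0,a])+\delta\one,\qquad \delta'=2\delta/\min_\chi|\chi(a)|,\qquad I=[-\delta'a,(1+\delta')a].
\]
Then $\ell^a<\ell(I)$, so Lemma \ref{lem:legs} gives
\begin{equation}\label{eq:sandwich}
d_{T[0,a]}\le d_{TK(\ell^a)}\le Cd_{TI},
\end{equation}
where the second inequality holds whenever $d_{TI}\le\eps_0$. Comparing $K(\delta\one)$ in the same way with the ball of radius $2\delta$, we see that $M$ is covered by $e^{C\delta T}$ balls $B_{TK(\delta\one)}(\,\cdot\,,\eps_0)$ for large $T$. Lemma \ref{lem:boxes} for the pair $\delta\one\le\ell^a$, together with \eqref{eq:sandwich}, now yields
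\[
h(a)/(1+2\delta')\le h_{\rm top}(a)\le h(a)+C\delta .
\]
Hence $h_{\rm top}(a)=h(a)$. Since $h_{\rm top}(a)=h_{\rm top}(-a)$, the second formula for $h$ follows.

Fix a generic $g$, and let $m$ be its measure of maximal entropy. It is $\alpha_0$-invariant by the uniqueness in Theorem \ref{thm:CPZ}. Choose an integer $J$ such that $\ell'=\ell([-Jg,Jg])+\delta\one\ge\ell^a$. Then $c\cdot(\ell'-\ell^a)=2Jh(g)-h(a)$. By the Gibbs property, each ball $B_{TK(\ell')}(\,\cdot\,,\eps)$ has measure at most $Ce^{-2JTh(g)}$. Lemma \ref{lem:boxes}(2) gives
\[
m\big(B_{TK(\ell^a)}(x,\eps_0)\big)\le e^{-Th(a)+o(T)}
\]
uniformly in $x$. By \eqref{eq:sandwich}, the same bound holds for the Bowen balls $B_{TI}(x,\eps_0/C)$. Therefore $h_m(a)\ge h(a)/(1+2\delta')$. Let $\delta\to0$.
\end{proof}

\subsection{Counting compact orbits}

Give each compact orbit the volume induced by Lebesgue measure on $\R^k$. The next two lemmas adapt classical arguments of Bowen \cite{Bo} and Misiurewicz. More precise counts in a single chamber, under stronger hypotheses, are given in \cite{GGW,H}. Error terms below are uniform over the family considered.

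\begin{lemma}\label{lem:lower}
Let $a$ be Anosov, $\mu$ an ergodic measure of $\alpha_0(a)$, and $\eta$ a cocycle. There are finite families $\cF_n$ of compact orbits with $\liminf\frac1n\log\vol\cF_n\ge h_\mu(a)$ such that each orbit $q\in\cF_n$ has a period $t$ with
\[
t=na+o(n),\qquad \eta_q(t)=n\int\eta_x(a)\,d\mu(x)+o(n).
\]
\end{lemma}

\begin{proof}
Fix $\kappa>0$. By Katok's entropy formula \cite{K} and the ergodic theorem, there is $\eps>0$ with the following property. For large $n$, there are $e^{n(h_\mu(a)-\kappa)}$ points $x$ that are $\eps$-separated for $d_{[0,na]}$ and satisfy $|\eta_x(na)-n\int\eta_y(a)\,d\mu(y)|\le\kappa n$.

Choose $\cK$ around $a$ and an $\eps'$-dense compact orbit, with $\eps'$ much smaller than $\eps$. For each $x$, this orbit contains points $o$ and $u\cdot o$ that are $\eps'$-close to $na\cdot x$ and to $x$ respectively, where $u\in\cK$ is bounded independently of $x$ and $n$. Define $x'$ by $na\cdot x'=W^u_\loc(na\cdot x)\cap W^{cs}_\loc(o)$. Then $d((na+u)\cdot x',x')\le C\eps'$. Lemma \ref{lem:closing} gives a periodic point $z$ with a period $t=na+O(1)$ such that $d_{[0,na]}(x,z)\le C\eps'$ and $\eta_z(t)=\eta_x(na)+O(1)$.

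The points $z$ are $\eps/2$-separated for $d_{[0,na]}$. The action is by translations on orbits, so the orbit discs of a fixed small radius about these points are disjoint. The total volume is thus at least a constant times $e^{n(h_\mu(a)-\kappa)}$. Finally, let $\kappa\to0$ slowly with $n$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $b$ be Anosov, and let $\cF_n$ be nonempty finite families of compact orbits, each having a period $nb+o(n)$. If the normalized volumes $\nu_n$ on $\cF_n$ converge to $\nu$ along a subsequence, then $\limsup\frac1n\log\vol\cF_n\le h_\nu(b)$ along that subsequence.
\end{lemma}

\begin{proof}
Fix $\kappa>0$ and a finite partition $\mathcal Q$ with small diameter and $\nu$-null boundaries. Let $\mathcal Q_n$ be the join of the partitions $\alpha_0(-jb)\mathcal Q$ over $-\kappa n\le j\le(1+\kappa)n$. Suppose that two points $y,z$ of $\bigcup\cF_n$ lie in one atom of $\mathcal Q_n$, and that their given periods $t_y,t_z$ differ by less than a small constant. By Lemma \ref{lem:legs}, $y$ and $z$ are close along $[0,t_y]$.

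So $\alpha_0(t_y)$ carries the point $W^s_\loc(y)\cap W^{cu}_\loc(z)$ to $W^s_\loc(y)\cap W^{cu}_\loc((t_y-t_z)\cdot z)$, which is the same point. As $\alpha_0(t_y)$ contracts $W^s(y)$, this point is $y$. Thus $z\in W^{cu}_\loc(y)$, and symmetrically $z\in W^{cs}_\loc(y)$. Hence $y$ and $z$ lie in one plaque of $\mathcal O$.

It follows that every atom of $\mathcal Q_n$ meets $\bigcup\cF_n$ in volume at most $Cn^k$. Therefore $H_{\nu_n}(\mathcal Q_n)\ge\log\vol\cF_n-o(n)$. Since $\nu_n$ is invariant, $\frac1jH_{\nu_n}(\bigvee_{i=0}^{j-1}\alpha_0(-ib)\mathcal Q)$ is nonincreasing in $j$. Letting first $n$ and then $j$ tend to infinity gives $(1+2\kappa)h_\nu(b)\ge\limsup\frac1n\log\vol\cF_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix a time change $\alpha_\varphi$. An integral cocycle turns each period of a compact orbit into another period. The next lemma shows that this cannot decrease entropy.

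\begin{lemma}\label{lem:monotone}
Let $\eta$ be integral. Then $(\cP^\varphi_m,\cP^\eta_m)$ is a limit of pairs $(\cP^\varphi_q,\cP^\eta_q)$ with $q$ periodic. In particular $\cP^\varphi_m$ is invertible. The map $V^\eta=(\cP^\varphi_m)^{-1}\cP^\eta_m$ satisfies
\[
h(V^\eta a)\ge h(a)
\]
whenever $a$ is generic and $V^\eta a$ is Anosov.
\end{lemma}

\begin{proof}
Let $a$ be generic. By Proposition \ref{prop:entropy} and Theorem \ref{thm:CPZ}, $m$ is the unique measure of maximal entropy of $\alpha_0(a)$, and it is ergodic. Take the families $\cF_n$ of Lemma \ref{lem:lower} for $\mu=m$. The pairs $(\cP^\varphi_q,\cP^\eta_q)$ lie in a bounded set, which is covered by polynomially many cubes of side $1/n$. Keep only the orbits whose pair lies in a cube carrying the most volume. This does not change the exponential growth rate.

Along a subsequence, the cubes converge to a point and the normalized volumes converge to a measure $\nu$. By averaging, the point is $(\cP^\varphi_\nu,\cP^\eta_\nu)$. Lemma \ref{lem:upper} gives $h_\nu(a)\ge h(a)$, so $\nu=m$. This proves the first assertion, and invertibility follows from the uniform bound on $(\cP^\varphi_q)^{-1}$.

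Each remaining orbit $q$ has a period $t=na+o(n)$. By integrality it also has the period
\[
(\cP^\varphi_q)^{-1}\cP^\eta_qt=nV^\eta a+o(n).
\]
Lemma \ref{lem:upper} with $b=V^\eta a$ gives $h(a)\le h_m(V^\eta a)=h(V^\eta a)$.
\end{proof}

By Lemmas \ref{lem:Z} and \ref{lem:monotone}, the seminorm $\|\cdot\|_\varphi$ has kernel $\cP^\varphi_mZ$. Approximating $\cP^\eta_m$ by $\cP^\eta_q$, we can restate Proposition \ref{prop:gap}. For each Anosov element $a$ there is $\eps>0$ such that
\begin{equation}\label{eq:gapm}
\eta\text{ integral and }\operatorname{dist}(V^\eta a,Z)<\eps\quad\Longrightarrow\quad\eta\text{ trivial}.
\end{equation}

\subsubsection*{Proof of (1)}
Let $\alpha_\psi$ be isospectral to $\alpha_\varphi$, and put $U=V^\psi$. Lemma \ref{lem:monotone} applies also with $\varphi$ and $\psi$ exchanged. So $U$ is invertible, and $h(U^{\pm1}a)\ge h(a)$ for a dense set of $a$. By continuity $h\circ U=h$. Since all $c_\chi$ are positive, the Weyl chambers are exactly the components of the set where $h$ is locally linear. Hence $U$ permutes them.

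Suppose that $U\cC=\cC$ for a chamber $\cC$. The function $h$ is a norm on $\R^k/Z$, and $U$ induces an isometry of it. This isometry preserves the facet of the unit ball that corresponds to $\cC$, so it fixes the barycenter of that facet. Thus $Ua-a\in Z$ for some $a\in\cC$. By \eqref{eq:gapm}, $\psi-\varphi$ is trivial. Lemma \ref{lem:livshitz} gives the conjugacy.

\subsubsection*{Proof of (2)}
Fix a chamber $\cC$, and attach to each isospectral $\alpha_\psi$ the chamber $V^\psi\cC$. By (1), two time changes with the same chamber are conjugate. The action $\alpha_{-\psi}(b)=\alpha_\psi(-b)$ is also isospectral, and it has the opposite chamber. This gives the bounds $n(\alpha_0)$ and $n(\alpha_0)/2$.

For the bound $3^k$, let $G$ be the group generated by the cocycles of all time changes isospectral to $\alpha_\varphi$. Each $\eta\in G$ induces an endomorphism $\bar V^\eta$ of $\R^k/Z$. By \eqref{eq:Gamma} and Lemma \ref{lem:monotone}, $\bar V^\eta=0$ when $\eta$ is trivial. By \eqref{eq:gapm}, evaluation at a fixed Anosov element therefore embeds the group $\bar G=\{\bar V^\eta:\eta\in G\}$ as a discrete subgroup of $\R^k/Z$. Hence $|\bar G/3\bar G|\le3^k$.

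Suppose that $U_1=V^{\psi_1}$ and $U_2=V^{\psi_2}$ come from isospectral time changes and that $\bar U_2-\bar U_1=3\bar V^\eta$ with $\eta\in G$. The integral cocycle $\psi_1+\eta$ induces $(2\bar U_1+\bar U_2)/3$. This map is invertible, because $\bar U_1$ and $\bar U_2$ are isometries. So Lemma \ref{lem:monotone} gives a generic $a$ with
\[
h(2U_1a+U_2a)\ge3h(a)=2h(U_1a)+h(U_2a).
\]
Equality in the triangle inequality for $\sum c_\chi|\chi|$ forces the Anosov elements $U_1a$ and $U_2a$ into the same chamber. Then $U_1^{-1}U_2$ preserves the chamber of $a$, and $\alpha_{\psi_1}$ is conjugate to $\alpha_{\psi_2}$ by (1). \qed

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

Write $\alpha=\alpha_\psi$. Replacing $\psi$ by $A^{-1}\psi$, we may assume that $l_\alpha=l_{\alpha_0}$. Section \ref{sec:main}, applied with $\varphi_x(t)=t$, shows that $U=\cP^\psi_m$ preserves $h$ and permutes the chambers. We will prove that $\cP^\psi_p=U$ for every periodic $p$.

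Fix a chamber $\cC$ and a generic $g\in\cC$. Let $\xi$ be the linear functional that agrees with $h$ on $U\cC$, and put $f(x)=\xi(\psi_x(g))$. Then $\int f\,dm=h(Ug)=h(g)$. For $0<s<1$, let $\mu_s$ be the equilibrium measure of $-sf$ for $\alpha_0(g)$.

The map $\alpha_0(g)$ is entropy expansive, since points whose forward orbits stay close lie in one local weak stable leaf. Its entropy is therefore upper semicontinuous in the measure \cite{Mis}. So every limit of $\mu_s$ as $s\to0$ has maximal entropy, that is, $\mu_s\to m$. Fix $s$ so small that $b=\int\psi_x(g)\,d\mu_s$ lies in $U\cC$.

Apply Lemma \ref{lem:lower} to $g$, $\mu_s$ and $\psi$. Because $l_\alpha=l_{\alpha_0}$, the vectors $\psi_q(t)=nb+o(n)$ are again periods. Lemma \ref{lem:upper} yields
\[
h_{\mu_s}(g)\le h(b)=\int f\,d\mu_s .
\]
Consequently
\[
P(-sf)=h_{\mu_s}(g)-s\int f\,d\mu_s\le(1-s)h_{\mu_s}(g)\le(1-s)h(g)=h_m(g)-s\int f\,dm .
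\]
So $m$ is the equilibrium measure of $-sf$ as well as of $0$, and $P(-sf)=(1-s)h(g)$. Comparing the two Gibbs estimates of Theorem \ref{thm:CPZ} gives
\[
\xi(\psi_x(ng))=S_nf(x)=nh(g)+O(1)\quad\text{for all }x\in M .
\]
At a periodic point $p$ this means $\xi(\cP^\psi_pg)=\xi(Ug)$. Generic elements are dense in $\cC$, so $\xi\circ\cP^\psi_p=\xi\circ U$.

As $\cC$ varies, $\xi$ runs through all linear pieces of $h$. Their common kernel is $Z$, which is $\{0\}$ by hypothesis. Hence $\cP^\psi_p=U$ for every $p$. By Lemma \ref{lem:livshitz}, $\alpha$ is conjugate to the constant time change $b\mapsto\alpha_0(U^{-1}b)$. \qed

\section{Applications to products of Anosov flows}\label{sec:products}

We prove Theorem \ref{thm:sharp}, using time changes of the kind introduced in \cite{V}. Let $X_i$ be the phase space of $f_i$, and let $e_1,\dots,e_k$ be the standard basis of $\R^k$.

\subsection{Construction}

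Take $C^s$ maps $v_i\colon X_i\to\R^k$ with $\sup|v_i-e_i|<1/(10k)$. For $\sigma\in\{\pm1\}^k$, define the cocycle
\[
\varphi^\sigma_x(t)=\sum_{i=1}^k\sigma_i\int_0^{t_i}v_i(f_i^rx_i)\,dr .
\]
Let $V(x)$ be the matrix with columns $v_i(x_i)$, and let $D_\sigma=\operatorname{diag}(\sigma)$. Then $\partial_t\varphi^\sigma_x(t)=V(t\cdot x)D_\sigma$ and $\|V-I\|<1/10$. So every $\varphi^\sigma_x$ is a diffeomorphism, and we obtain a $C^s$ time change $\alpha^\sigma$. The actions $b\mapsto\alpha^\sigma(D_\sigma b)$ are $C^1$ close to $\alpha_0$ when each $v_i$ is $C^1$ close to $e_i$.

For a closed orbit $\gamma$ of $f_i$, let $w_\gamma$ be the integral of $v_i$ over one least period. The compact orbit $\gamma_1\times\dots\times\gamma_k$ has $\alpha^\sigma$-stabilizer $\Z w_{\gamma_1}\oplus\dots\oplus\Z w_{\gamma_k}$. This does not depend on $\sigma$, so the $2^k$ actions are isospectral.

For any finite set of closed orbits, the linear map $(v_i)\mapsto(w_\gamma)$ is surjective. There are countably many closed orbits. By Baire's theorem we may therefore choose $(v_i)$, as close to $(e_i)$ as we like, so that the coordinates of all the vectors $w_\gamma$ are algebraically independent over $\mathbb Q$.

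\subsection{The actions are distinct}

Suppose that $\pi\alpha^\sigma(b)=\alpha^\tau(Ab)\pi$ for a homeomorphism $\pi$ and some $A\in GL(k,\R)$. Since $\alpha^{-\tau}(b)=\alpha^\tau(-b)$, the following two lemmas complete the proof of Theorem \ref{thm:sharp}.

\begin{lemma}
We have $A=\pm I$, and $\pi$ preserves every compact orbit.
\end{lemma}

\begin{proof}
The matrix $A$ maps the stabilizer of each periodic point $p$ onto that of $\pi(p)$. Using one such $p$, we see that the entries of $A$ lie in the field generated by the coordinates of finitely many vectors $w_{\gamma'}$. Take a closed orbit $\gamma$ not among these. Then $Aw_\gamma$ is an integer combination of vectors $w_{\gamma''}$. Comparing the coefficients of the coordinates of $w_\gamma$ shows that $A$ is an integer multiple of $I$. The same holds for $A^{-1}$, so $A=\pm I$. Distinct compact orbits have distinct stabilizers, which gives the second assertion.
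\end{proof}

\begin{lemma}
If $A=I$, then $\sigma=\tau$.
\end{lemma}

\begin{proof}
Suppose that $\sigma_i\ne\tau_i$. Let $\gamma(r)=f_i^r\gamma(0)$ be a closed orbit of $f_i$. Compact orbits are dense in $\{x:x_i\in\gamma\}$, so $\pi$ preserves this set. Take $x$ with $x_i=\gamma(0)$. Then $\pi(re_i\cdot x)=t(r)\cdot\pi(x)$, where $\varphi^\tau_{\pi(x)}(t(r))=\varphi^\sigma_x(re_i)$. Differentiating gives
\[
t'(r)=D_\tau V\big(t(r)\cdot\pi(x)\big)^{-1}V(re_i\cdot x)D_\sigma e_i .
\]
Therefore
\begin{equation}\label{eq:reverse}
\pi(re_i\cdot x)_i=\gamma(\vartheta(r))\quad\text{for a function $\vartheta$ with}\quad-\tfrac32\le\vartheta'\le-\tfrac12 .
\end{equation}

Choose three closed orbits of $f_i$ with disjoint neighborhoods $O_1,O_2,O_3$. By continuity, they have smaller neighborhoods $O_j'$ such that $y_i\in O_j'$ implies $\pi(y)_i\in O_j$. Shadowing a heteroclinic cycle through the three orbits gives, for every $n$, a closed orbit $\gamma$ that visits $O_1',O_2',O_3'$ in this cyclic order. Each visit lasts at least $n$, and the gaps between consecutive visits are bounded independently of $n$.

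Let $I_1<I_2$ be the time intervals of consecutive visits to $O_1'$ and $O_2'$. By \eqref{eq:reverse}, the intervals $\vartheta(I_2)<\vartheta(I_1)$ have length at least $n/2$ and are a bounded distance apart. On them, $\gamma$ lies in $O_2$ and in $O_1$ respectively. But between a long stay in $O_2$ and a later long stay in $O_1$, the orbit $\gamma$ spends time at least $n$ in $O_3'$. This is a contradiction for large $n$.
\end{proof}

\end{document}
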